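\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\begin{document}
\title[A supermartingale proof of nonfixation]{A supermartingale proof of
nonfixation for Activated Random Walks above density one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a single supermartingale, we give a short proof that activated
random walks on $\mathbb{Z}^{d}$ with density greater than one almost
surely do not fixate.
\end{abstract}


\maketitle

\section{Introduction}

In the activated random walks (ARW) model on $\mathbb{Z}^{d}$, every
particle is either active or asleep. An active particle jumps at rate
one to a uniformly chosen neighbor, and when alone at its site it falls
asleep at rate $\lambda>0$. A sleeping particle does not move, and wakes
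as soon as another particle joins it. At time zero all particles are
active, and their numbers at different sites are i.i.d.\ with mean
$\mu<\infty$. The usual choice is the Poisson law, but we allow any law.

The system \emph{fixates} if each site is visited by active particles
only finitely many times. A site has room for just one sleeping
particle, so one expects fixation to fail when $\mu>1$. This was proved
by Shellef \cite{Sh08}, who compared ARW with internal diffusion limited
aggregation (IDLA) through the commutativity and monotonicity properties
of Rolla and Sidoravicius \cite{RS}, and then applied the ghost walk
argument of \cite{LBG}, concentration inequalities and a Green function
estimate. The version in \cite{Sh10} has a direct coupling with IDLA and
covers graphs of bounded degree. Amir and Gurel-Gurevich \cite{AG} found
a different proof, which works with labeled particles. They show, by a
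local approximation and a second moment argument, that fixation of sites
forces fixation of particles, and conclude by mass transport. More is
now known: the Poisson system does not fixate at $\mu=1$ \cite{CRS}, and
its critical density is below one for every finite $\lambda$ \cite{AFG}.
We do not reprove these two results. See \cite{Ro} for a survey.

Our proof is carried out on the infinite system itself and needs only
its jump rates. It uses no commutativity or monotonicity, no auxiliary
particle system, no mass transport and no zero--one law. To fix
notation, let $\eta_{t}(x)$ be the number of particles at $x$ at time
$t$, and let $a_{t}(x)$ be the number of active ones, so that
$a_{t}(x)=\eta_{t}(x)$ whenever $\eta_{t}(x)\ge2$. For neighbors
$x\sim y$, the number $N_{t}(x,y)$ of jumps from $x$ to $y$ up to time
$t$ is a counting process with intensity $a_{t}(x)/2d$. The existence of
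a process with these rates (\cite[Section 2]{RS}, \cite[Section 2.1]{Ro})
is all that we take from the ARW literature. We also recall L\'evy's form
of the Borel--Cantelli lemma: almost surely,
\begin{equation}
N_{\infty}(x,y)<\infty\quad\Longleftrightarrow\quad
\int_{0}^{\infty}a_{t}(x)\,dt<\infty.\label{levy}
\end{equation}
(Stop when either the counting process or its integrated intensity
reaches a level $k$. The other then has mean at most $k$.)

The idea is to give each particle a weight in $(0,1]$, determined by its
chance of reaching the origin, and to multiply the weights. We normalize
so that one particle per site gives the value one. When $\mu>1$ the
product starts out tiny, while fixation would bring it up to at least
one. On average it can grow only through jumps out of the origin, so
there must be many of these.

Weighing the initial configuration against one particle per site by
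means of hitting probabilities is Shellef's idea \cite{Sh08,Sh10}, and
the infinite range of the walk also drives the argument of \cite{AG}.
Martingales obtained by summing a harmonic function over the particles
were used for IDLA by Jerison, Levine and Sheffield \cite{JLS}, and
products over particles are classical for branching processes \cite{Ne}.
What we add is the observation that the product \eqref{defM} below does
the work of the whole proof.

\section{Result}

The following is the main theorem of \cite{Sh08}, stated for an arbitrary
i.i.d.\ initial law. It implies that the critical density is at most one
in every dimension.

\begin{thm}
Let $d\ge1$, $\lambda>0$ and $\mu>1$. Almost surely, every site of
$\mathbb{Z}^{d}$ is visited by active particles infinitely many times.
In particular, the system almost surely does not fixate.
\end{thm}

\begin{proof}
Let $J_{t}$ be the number of jumps out of the origin up to time $t$. The
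origin starts with finitely many particles and plays no special role, so
it is enough to show that $J_{\infty}=\infty$ almost surely.

We first note that, almost surely,
\begin{equation}
J_{\infty}<\infty\quad\Longrightarrow\quad
\text{for each }x,\ \ \eta_{t}(x)\le1\text{ for all large }t.\label{atMostOne}
\end{equation}
Indeed, suppose that only finitely many jumps leave a site $x$. After
the last of them $\eta_{t}(x)$ cannot decrease, and by \eqref{levy} it
must then stay below $2$. Hence only finitely many jumps enter $x$, and
by \eqref{levy} again only finitely many leave each neighbor of $x$.
Induction on the distance from the origin gives \eqref{atMostOne}.

Next we choose the weights. The function
$\varphi(s)=\mathbb{E}[s^{\eta_{0}(0)-1}]$ on $(0,1]$ has $\varphi(1)=1$
and left derivative $\mu-1>0$ at $1$. So there are $z\in(0,1)$ and $c>0$
with
\begin{equation}
\varphi(s)\le e^{-c(1-s)}\qquad\text{for }z\le s\le1.\label{phi}
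\end{equation}
Fix $n\ge1$. Let $h_{n}(x)$ be the probability that a simple random walk
from $x$ is at the origin at one of the steps $0,\dots,n$, and put
\[
f(x)=1-(1-z)h_{n}(x).
\]
Then $z=f(0)\le f\le1$, and $f=1$ outside a finite set. For $x\ne0$,
$h_{n}(x)$ is the average of $h_{n-1}\le h_{n}$ over the neighbors of
$x$, and therefore
\begin{equation}
\frac{1}{2d}\sum_{y\sim x}f(y)\le f(x)\qquad\text{for }x\ne0.\label{super}
\end{equation}

Now consider the positive, bounded process
\begin{equation}
M_{t}=z^{J_{t}}\prod_{x\in\mathbb{Z}^{d}}f(x)^{\eta_{t}(x)-1}.\label{defM}
\end{equation}
It changes only when a particle jumps. A jump from $x$ to $y$ multiplies
it by $r(x,y)$, where $r(x,y)=f(y)/f(x)$ for $x\ne0$, and
$r(0,y)=zf(y)/f(0)=f(y)\le1$. Only finitely many of these factors differ
from $1$, and by \eqref{super} the drift of $M$ is
\[
M_{t}\sum_{x}a_{t}(x)\Big(\frac{1}{2d}\sum_{y\sim x}r(x,y)-1\Big)\le0.
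\]
Thus $M$ is a supermartingale.

By \eqref{atMostOne} and $f\le1$, we have
$\liminf_{t\to\infty}M_{t}\ge z^{J_{\infty}}$ almost surely, where
$z^{\infty}=0$. Fatou's lemma, the independence of the $\eta_{0}(x)$ and
\eqref{phi} now give
\[
\mathbb{E}\big[z^{J_{\infty}}\big]\le\mathbb{E}[M_{0}]
=\prod_{x}\varphi(f(x))
\le\exp\Big(-c(1-z)\sum_{x}h_{n}(x)\Big).
\]
If $(S_{k})$ is a simple random walk from the origin, then $h_{n}(x)$ is
the probability that $-x\in\{S_{0},\dots,S_{n}\}$. Hence
$\sum_{x}h_{n}(x)=\mathbb{E}\,|\{S_{0},\dots,S_{n}\}|$, which tends to
infinity with $n$ because the walk visits infinitely many sites. As $z$
and $c$ do not depend on $n$, we get $\mathbb{E}[z^{J_{\infty}}]=0$, that
is, $J_{\infty}=\infty$ almost surely.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AG}
G.~Amir and O.~Gurel-Gurevich, \emph{On fixation of activated random
walks}, Electron. Commun. Probab. \textbf{15} (2010), 119--123.

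\bibitem{AFG}
A.~Asselah, N.~Forien and A.~Gaudilli\`ere, \emph{The critical density
for activated random walks is always less than 1}, Ann. Probab.
\textbf{52} (2024); arXiv:2210.04779.

\bibitem{CRS}
M.~Cabezas, L.~T. Rolla and V.~Sidoravicius, \emph{Non-equilibrium phase
transitions: activated random walks at criticality}, J. Stat. Phys.
\textbf{155} (2014), 1112--1125.

\bibitem{JLS}
D.~Jerison, L.~Levine and S.~Sheffield, \emph{Logarithmic fluctuations
for internal DLA}, J. Amer. Math. Soc. \textbf{25} (2012), 271--301.

\bibitem{LBG}
G.~F. Lawler, M.~Bramson and D.~Griffeath, \emph{Internal diffusion
limited aggregation}, Ann. Probab. \textbf{20} (1992), 2117--2140.

\bibitem{Ne}
J.~Neveu, \emph{Multiplicative martingales for spatial branching
processes}, Seminar on Stochastic Processes 1987, Birkh\"auser, 1988,
223--242.

\bibitem{Ro}
L.~T. Rolla, \emph{Activated random walks on $\mathbb{Z}^{d}$}, Probab.
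Surv. \textbf{17} (2020), 478--544.

\bibitem{RS}
L.~T. Rolla and V.~Sidoravicius, \emph{Absorbing-state phase transition
for driven-dissipative stochastic dynamics on $\mathbb{Z}$}, Invent.
Math. \textbf{188} (2012), 127--150.

\bibitem{Sh08}
E.~Shellef, \emph{An upper bound on the critical density for activated
random walks on Euclidean lattices}, arXiv:0811.2892 (2008).

\bibitem{Sh10}
E.~Shellef, \emph{Nonfixation for activated random walks}, ALEA Lat. Am.
J. Probab. Math. Stat. \textbf{7} (2010), 137--149.

\end{thebibliography}

\end{document}
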